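# Adiabatic asymptotics and spectral splits for the equation of collective neutrino oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean-field equation of a homogeneous isotropic neutrino gas with $N$ flavors whose self-interaction is slowly switched off. Simulations going back to 2006 indicate that the flavor spectra are then exchanged on frequency intervals with sharp ends, called spectral splits.

We prove this for any number of flavors and spectral crossings and for any smooth monotone switching profile. At most $N(N-1)/2$ splits occur between consecutive crossings. For two flavors and one crossing we prove convergence to the solution proposed by Raffelt and Smirnov. For two flavors and a coupling inversely proportional to time we compute the final spectrum exactly. The main tool is an averaging inequality for the phase functions of the spectral curve, valid for arbitrary bounded integrable data.

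*Keywords:* spectral split, Gaudin model, adiabatic invariant, Lax pair, $g$-function

## 1. Introduction

This paper concerns the initial value problem
$$
i\partial_t\rho(\omega,t)=[\,\omega B+\mu(t)D(t),\rho(\omega,t)\,],\qquad D(t)=\int_{\mathbb R}\rho(\omega,t)\,d\omega,\qquad \rho(\cdot,t_0)=\rho_0. \tag{1.1}
$$
Here $\rho$ is a Hermitian $N\times N$ matrix, $B=\operatorname{diag}(B_1,\dots,B_N)$ with $B_1>\dots>B_N$, and $\mu(t)$ decreases slowly to zero. For $N=2$ we discard the traces and write $\rho=\frac12P\cdot\sigma$, $B=\frac12\sigma_3$ in terms of the Pauli matrices. Then
$$
\partial_tP=\Big(\omega e_3+\mu(t)\int P\,d\omega\Big)\times P. \tag{1.2}
$$

Equation (1.1) is the basic model for collective flavor oscillations of supernova neutrinos. The variable $\omega$ is the vacuum oscillation frequency, negative for antineutrinos, and $\mu$ measures the neutrino density. Equation (1.2) is also the time-dependent BCS equation. For constant $\mu$ these are integrable systems of Gaudin type [10, 18, 21].

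Duan, Fuller, Carlson and Qian [6] found numerically that the flavor spectra end up exchanged on one side of a sharply defined frequency. They attributed this *spectral split* to adiabatic evolution [7]. Raffelt and Smirnov [19, 20] assumed that the solution follows a family of pure precession states, and derived from this assumption two sum rules and the position of the split. Three flavors were treated under similar assumptions in [3, 8]. Dasgupta, Dighe, Raffelt and Smirnov [4] observed that spectra with several crossings produce several splits, and gave a qualitative explanation. In that case the precession solution can be unstable. For finite quantum ensembles prepared in an extremal state see [2].

To our knowledge, it has not been proved that solutions of (1.1) behave in this way, even for one crossing. Nonlinear adiabatic theorems such as [1, 9] follow a branch of stationary states. Here the frequencies form a continuum, the gap closes as $\mu\to0$, and there may be no stable branch to follow. Our aim is to prove the existence of splits without any stability hypothesis.

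We use the following assumptions. The first two are in force throughout.

**Assumption 1.** *We have $\mu(t)=1/b(\varepsilon t)$, where $b$ is a fixed $C^1$ function with $b'>0$ that maps an interval $(\tau_-,\infty)$, $\tau_-\ge-\infty$, onto $(\beta_0,\infty)$, $\beta_0\ge0$. The initial time is given by $b(\varepsilon t_0)=\beta_0+\delta$. The parameters $\varepsilon,\delta$ are positive.*

**Comment 1.1.** We let $\varepsilon,\delta\to0$ with no relation between them. The value $\beta_0=0$ corresponds to an initial density tending to infinity. The profiles $b=\tau^4$ and $b=e^\tau$ of [20] are included.

**Assumption 2.** *The operator norm $m(\omega)=\|\rho_0(\omega)\|$ belongs to $L^1(\mathbb R)\cap L^\infty(\mathbb R)$.*

**Comment 1.2.** By Lemma 2.3 below, $\rho_{ii}(\cdot,t)$ has a weak $L^2$ limit $p_i^{\varepsilon,\delta}$ as $t\to\infty$. An *adiabatic limit* $(p_1,\dots,p_N)$ is a weak limit of these final spectra along a sequence $(\varepsilon_k,\delta_k)\to(0,0)$. Every such sequence has a subsequence along which the limit exists.

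**Assumption 3.** *We have $\beta_0=0$ and $\rho_0=U\operatorname{diag}(g_1,\dots,g_N)U^\dagger$ with a constant unitary matrix $U$.*

**Comment 1.3.** This says that the neutrinos are emitted at high density in flavor eigenstates with spectra $g_\alpha$. For $N=2$ it reads $P_0=g(\omega)n$, where $n$ is a unit vector with $n_3=\cos2\theta$. We then write
$$
p=p_1-p_2,\qquad G(\omega)=\int_{-\infty}^\omega g,\qquad G_\infty=\int_{\mathbb R}g .
$$

**Assumption 4.** *Assumption 3 holds with $N=2$, $|\cos2\theta|<1$ and $G_\infty>0$. There are finite $a_1<a_2\le a_3<a_4$ such that $g$ is continuous and negative on $J_-=(a_1,a_2)$, continuous and positive on $J_+=(a_3,a_4)$, and zero elsewhere.*

**Comment 1.4.** This is the single-crossed situation of [19, 20]. The case $G_\infty<0$ reduces to it by the reflection $\omega\mapsto-\omega$ combined with a rotation reversing $e_3$.

**• Main result.**

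- For arbitrary data, the values $p_i(\omega)$ of every adiabatic limit are given, up to order, by an explicit formula in terms of $\rho_0$ (Theorem 4.1). Under Assumption 3 they are a permutation of the $g_\alpha(\omega)$, and the convergence is strong.
- On an interval where the $g_\alpha$ are continuous and distinct, this permutation is piecewise constant, with at most $N(N-1)/2$ jumps (Theorem 4.2).
- Under Assumption 4 the solution follows the Raffelt–Smirnov states. It ends in a single split, at the point where $G=G_\infty\sin^2\theta$ (Theorem 5.1).
- For $N=2$ and $\mu=1/(\varepsilon t)$ started at $t=0$, we find the final spectrum for every $\varepsilon$ and any number of crossings (Theorem 6.1).

For a general profile with several crossings or $N\geq3$, we do not locate the splits or claim that the adiabatic limit is unique. We also obtain no rate of convergence for general profiles. All statements concern the model (1.1). The stability of splits in a supernova is a separate question, see [17].

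Section 2 introduces the Lax pair and the limiting spectral curves. Section 3 proves the averaging inequality for their phase functions. Sections 4–6 derive the asymptotics.

## 2. Preliminaries

### 2.1. Cauchy transforms

Constants $K$ are independent of $\varepsilon$ and $\delta$. Let $\mathcal M$ be the set of Hermitian matrix functions $f$ with $\|f\|\le m$. It is weakly compact in $L^2$. For $u$ in the upper half-plane $\mathbb C_+$ put
$$
\mathcal Cf(u)=\int\frac{f(\omega)\,d\omega}{u-\omega}.
$$
Weak convergence in $\mathcal M$ is equivalent to pointwise convergence of these transforms. For $f\in\mathcal M$ and $y=\operatorname{Im}u$,
$$
\|\mathcal Cf(u)\|\le K\min\{1/y,\ \log(2+1/y)\}. \tag{2.1}
$$

We use the following standard facts on Hardy spaces [12]. The nontangential maximal function $\mathcal Nf$ of $\|\mathcal Cf\|$ is bounded in $L^p$, $1<p<\infty$, uniformly in $f\in\mathcal M$. The nontangential limit $\mathcal Cf(\omega+i0)$ exists a.e. and has anti-Hermitian part $-i\pi f(\omega)$. A nonzero function in $H^2(\mathbb C_+)$ has nonzero boundary values a.e.

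Let $V_r(x)=\{u\in\mathbb C_+:|u-x|<r\}$.

**Lemma 2.1.** *Let $v\ge0$ be continuous and subharmonic in $V_{2r}(x)$, with*
$$v\le A(1+\|\mathcal Cf_1\|+\|\mathcal Cf_2\|)^N,\qquad f_1,f_2\in\mathcal M.$$
*Suppose that $\limsup_{y\downarrow0}v(\omega+iy)\le\eta$ for a.e. $\omega\in(x-r,x+r)$. Then $v(u)\le\eta+K\operatorname{Im}u$ in $V_{r/2}(x)$, where $K$ depends only on $A,r,m,N$.*

*Proof.* Bound $v(u+is)$ by the integral of $v(\cdot+is)$ against harmonic measure of $V_r(x)$, and let $s\downarrow0$. On the diameter the maximal functions give an integrable majorant, so this part contributes at most $\eta$. On the semicircle the density of harmonic measure is at most $K\operatorname{Im}u$, and (2.1) gives an integrable majorant. ∎

### 2.2. Lax pair and final spectra

For a given continuous Hermitian $D(t)$, equation (1.1) is solved by unitary conjugation of $\rho_0$. The map $D\mapsto\int\rho$ is a contraction on time intervals shorter than $(2\|m\|_1\sup\mu)^{-1}$. Hence (1.1) has a unique global solution, and the eigenvalues of $\rho(\omega,t)$ do not depend on $t$. Since $\partial_t\rho_{ii}=-i\mu[D,\rho]_{ii}$, the numbers $D_{ii}$ are conserved.

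Put
$$
\beta(t)=1/\mu(t),\qquad L(u,t)=\beta B+\mathcal C\rho(u,t),\qquad M(u,t)=uB+\mu D .
$$

**Lemma 2.2** (cf. [10, 21] for constant $\mu$). *We have*
$$
\partial_tL=-i[M,L]+\dot\beta B. \tag{2.2}
$$

*Proof.* Writing $\omega=u-(u-\omega)$ in (1.1) gives $i\partial_t\mathcal C\rho=[M,\mathcal C\rho]-[B,D]$. Also $[M,\beta B]=-[B,D]$. ∎

Consequently a simple eigenvalue $\lambda$ of $L$ with Riesz projection $\Pi$ satisfies
$$
\partial_t\lambda=\dot\beta\operatorname{tr}(\Pi B). \tag{2.3}
$$

Let $\gamma=\min_i(B_i-B_{i+1})$. By perturbation theory [14] there is $\kappa>0$ with the following property. If $\|C\|\le\kappa\beta$, then $\beta B+C$ has exactly one eigenvalue $\ell_i$ in each disc $|z-\beta B_i|<\beta\gamma/4$, and
$$
|\ell_i-\beta B_i-C_{ii}|\le K\|C\|^2/\beta,\qquad |\operatorname{tr}(\Pi_iB)-B_i|\le K\|C\|^2/\beta^2. \tag{2.4}
$$
There is no linear term in the second estimate, because the first correction to the projection $\Pi_i$ is off-diagonal. We call $i$ the *mass label* of the eigenvalue.

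**Lemma 2.3.** *The weak limits $p_i^{\varepsilon,\delta}$ exist, and $\int p_i^{\varepsilon,\delta}=D_{ii}$. For $\beta(t)\ge K/y$,*
$$
|\mathcal C\rho_{ii}(u,t)-\mathcal Cp_i^{\varepsilon,\delta}(u)|\le \frac{K}{\beta(t)y^2}. \tag{2.5}
$$

*Proof.* By (2.1), (2.3) and (2.4), $|\partial_t(\ell_i-\beta B_i)|\le K\dot\beta/(\beta y)^2$. Integrate to $t=\infty$ and use (2.4) again. The integral of $\rho_{ii}$ passes to the limit because $|\rho_{ii}|\le m\in L^1$. ∎

### 2.3. Limiting spectral curves

Fix a sequence $(\varepsilon_k,\delta_k)$ with adiabatic limit $(p_i)$. We use $\beta$ as the slow variable. Let $\rho_k^\beta$ be the $k$-th solution at the time when $b(\varepsilon_kt)=\beta$. For $\beta_0\le\beta\le\beta_0+\delta_k$ put $\rho_k^\beta=\rho_0$. Define
$$
L_k=\beta B+\mathcal C\rho_k^\beta,\qquad \chi_k(z,u,\beta)=\det(z-L_k).
$$
By (2.2), $\partial_\beta\chi_k=-\operatorname{tr}(\operatorname{adj}(z-L_k)B)$.

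Consider the coefficients of $\chi_k-\det(z-\beta B)$ as a polynomial in $z$. They and their $\beta$-derivatives are polynomials without constant term in the entries of $\mathcal C\rho_k^\beta$. Hence they are locally Lipschitz functions of $\beta$ with values in $H^2(\mathbb C_+)$, uniformly in $k$. After passing to a subsequence, $\chi_k\to\chi$ locally uniformly in $(z,u,\beta)$, and $\chi$ has the same Lipschitz property.

For each $\beta$ let $\rho^\beta\in\mathcal M$ be any weak limit point of $\rho_k^\beta$. Then
$$
\chi(z,u,\beta)=\det(z-L^\beta(u)),\qquad L^\beta=\beta B+\mathcal C\rho^\beta,\qquad \rho^{\beta_0}=\rho_0 .
$$
By (2.5),
$$
\rho^\beta_{ii}\rightharpoonup p_i\qquad(\beta\to\infty). \tag{2.6}
$$
Let $\Delta(u,\beta)$ be the discriminant of $\chi$ in $z$. For $\beta>0$ it is a nonzero constant plus an $H^2$ function. Its boundary values are therefore nonzero a.e.

## 3. Phase functions

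The phase functions of the curve $\chi=0$ are the integrals $\int\lambda\,du$ of its roots $\lambda$. In the formal averaging theory of finite-gap solutions [11, 15], their derivatives in the slow variable are Abelian integrals with real periods. This is also the normalization of a $g$-function [5]. The next lemma is a form of this statement that requires no finite-gap structure.

### 3.1. The averaging inequality

**Lemma 3.1.** *Let $\Gamma$ be a piecewise smooth compact path in $\mathbb C_+$ whose endpoints have imaginary parts $y_0,y_1$. Let $\lambda(u,\beta)$ be a simple root of $\chi$, depending continuously on the point of $\Gamma$ and on $\beta\in[\beta_1,\beta_2]$. Then*
$$
\Big|\operatorname{Im}\int_\Gamma\big(\lambda(u,\beta_2)-\lambda(u,\beta_1)\big)\,du\Big|\le\|B\|(y_0+y_1)(\beta_2-\beta_1). \tag{3.1}
$$

*Proof.* By continuity we may assume $\beta_1>\beta_0$. Parametrize $\Gamma$ by $u(s)$, $0\le s\le1$. For large $k$, the matrix $L_k$ has a simple eigenvalue $\lambda_k$, uniformly close to $\lambda$ and uniformly isolated. Its Riesz projection $\Pi(s,t)$ and $\partial_s\Pi$ are uniformly bounded. By (2.2),
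$$
\partial_t\Pi=-i[M,\Pi]+\dot\beta Y,
$$
where $Y$ is uniformly bounded and $\dot\beta=O(\varepsilon_k)$.

Choose a unit eigenvector $v(0,t)$ of class $C^1$ in $t$. Transport it along $\Gamma$ by Kato's equation $\partial_sv=(\partial_s\Pi)v$. Then $\Pi=vw$ for a row vector $w$, and
$$
wv=1,\qquad w\,\partial_sv=(\partial_sw)\,v=0 .
$$
The quantities $|v|^{\pm1}$, $w$, $\partial_sv$, $\partial_sw$ are uniformly bounded.

Put $c=w(\partial_tv+iMv)$. Differentiating $\Pi v=v$ and $w\Pi=w$ in $t$ gives
$$
\partial_tv+iMv=cv+\dot\beta Yv,\qquad \partial_tw-iwM=-cw+\dot\beta wY. \tag{3.2}
$$
Since $w\,\partial_t\partial_sv=-\partial_tw\,\partial_sv$, it follows that
$$
\begin{aligned}
\partial_sc&=\partial_sw\,(\partial_tv+iMv)-(\partial_tw-iwM)\,\partial_sv+iu'\,wBv\\
&=iu'\operatorname{tr}(\Pi B)+O(\varepsilon_k).
\end{aligned}
$$
The matrix $D$ is Hermitian, so the first equation in (3.2) also gives
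$$
\partial_t\log|v|=\operatorname{Im}u\;\frac{v^\dagger Bv}{|v|^2}+\operatorname{Re}c+O(\varepsilon_k).
$$
With $W(t)=\log|v(1,t)|$ these two formulas yield
$$
\operatorname{Im}\int_\Gamma\operatorname{tr}(\Pi B)\,du=\Big[\operatorname{Im}u\;\frac{v^\dagger Bv}{|v|^2}\Big]_{s=0}^{s=1}-\dot W+O(\varepsilon_k). \tag{3.3}
$$

Multiply (3.3) by $\dot\beta=\varepsilon_kb'(\varepsilon_kt)$ and integrate over the times with $\beta_1\le\beta\le\beta_2$. By (2.3), the left side tends to the imaginary part in (3.1). The bracket contributes at most the right side of (3.1), and the remainder contributes $O(\varepsilon_k)$.

Finally, $W$ is bounded, and so is $\dot W$ by (3.3). If $b'$ is smooth, integration by parts gives $\int\varepsilon_kb'(\varepsilon_kt)\dot W\,dt=O(\varepsilon_k)$. For continuous $b'$ this integral tends to zero by uniform approximation. ∎

### 3.2. Motion of the boundary eigenvalues

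**Lemma 3.2.** *For a.e. $\omega$ there are functions $\lambda_1(\omega,\beta),\dots,\lambda_N(\omega,\beta)$ of $\beta\ge\beta_0$ such that*
$$
\lambda_j(\omega,\beta_2)-\lambda_j(\omega,\beta_1)\in\mathbb R,\qquad |\lambda_j(\omega,\beta_2)-\lambda_j(\omega,\beta_1)|\le\|B\|\,|\beta_2-\beta_1| . \tag{3.4}
$$
*For each fixed $\beta$ they are, for a.e. $\omega$, the eigenvalues of $L^\beta(\omega+i0)$.*

*Proof.* A Lipschitz map into $H^2$ is differentiable a.e. and is the integral of its derivative. Fix a point $\beta>\beta_0$ of differentiability. Where $\Delta\ne0$, put $\varphi=\partial_\beta\lambda=-\partial_\beta\chi/\partial_z\chi$. By Lemma 3.1,
$$
\Big|\operatorname{Im}\int_\Gamma\varphi\,du\Big|\le\|B\|(y_0+y_1)
$$
for every path avoiding the zeros of $\Delta(\cdot,\beta)$.

At a.e. $\omega$, the coefficients of $\chi$ and $\partial_\beta\chi$ have nontangential limits and the limit of $\Delta$ is nonzero. At such a point each branch of $\varphi$ has a nontangential limit $\varphi_0$. Take for $\Gamma$ the segment from $\omega+iy$ to $\omega+iy+y\zeta$, where $\operatorname{Im}\zeta\ge0$, and let $y\to0$. We get
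$$
|\operatorname{Im}(\varphi_0\zeta)|\le\|B\|(2+\operatorname{Im}\zeta).
$$
Large real $\zeta$ show that $\varphi_0$ is real. Large imaginary $\zeta$ show that $|\varphi_0|\le\|B\|$.

By Fubini's theorem, the boundary polynomial has a version with the following properties for a.e. $\omega$. Its coefficients are locally absolutely continuous in $\beta$. Its roots are simple off a closed null set of $\beta$. Their derivatives are real and bounded by $\|B\|$ for a.e. $\beta$.

Fix such an $\omega$ and label the roots continuously in $\beta$. It remains to exclude singular motion on the null set. Suppose that $\lambda_j$ has multiplicity $r$ at some $\beta$. Near this value, the mean of the corresponding $r$ roots is analytic in the coefficients, and hence absolutely continuous. It equals $\lambda_j$ at all nearby points where the multiplicity is again $r$.

Thus $[\beta_0,\infty)$ is a countable union of sets on each of which $\lambda_j$ agrees with an absolutely continuous function. Therefore $F=\operatorname{Re}\lambda_j$ and $F=\operatorname{Im}\lambda_j$ map null sets to null sets. This implies
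$$
|F(\beta_2)-F(\beta_1)|\le\operatorname{meas}F([\beta_1,\beta_2])\le\int_{\beta_1}^{\beta_2}|F'|\,d\beta ,
$$
which proves (3.4). ∎

### 3.3. The curve near the real line

Under Assumption 3 the eigenvalues of $L^0$ are $\mathcal Cg_\alpha$. By Lemma 3.2, the eigenvalues of $L^\beta(\omega+i0)$ then have imaginary parts $-\pi g_\alpha(\omega)$ for all $\beta$.

**Lemma 3.3.** *Let Assumption 3 hold. Suppose that the $g_\alpha$ are continuous near $x$ and have distinct values at $x$. For every $\beta_1\ge0$ there is a half-disc $V_r(x)$ in which the eigenvalues of $L^{\beta_1}$ are distinct holomorphic functions $\lambda_\alpha$, with*
$$
\operatorname{Im}\lambda_\alpha(u)\to-\pi g_\alpha(x)\qquad(u\to x).
$$
*The half-disc can be chosen to contain no zeros of $\Delta(\cdot,\beta)$ for all $\beta\ge\beta_1$ close to $\beta_1$.*

*Proof.* The first assertion holds for $\beta_1=0$. Put $a=\pi\min_{\alpha\ne\alpha'}|g_\alpha(x)-g_{\alpha'}(x)|$, and choose $h>0$ with $(1+4\|B\|h/a)^N\le3/2$. We show that the assertion at $\beta_1$ implies the assertion on $[\beta_1,\beta_1+h]$, with a common half-disc. Since $h$ does not depend on $\beta_1$, this proves the lemma.

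Shrink the half-disc so that $|\operatorname{Im}\lambda_\alpha+\pi g_\alpha(x)|\le a/8$ inside it and $\pi|g_\alpha(\omega)-g_\alpha(x)|<a/2$ on its diameter. For $|\zeta|=a/4$ put
$$
F(u)=\frac{\chi(\lambda_\alpha(u)+\zeta,u,\beta)}{\chi(\lambda_\alpha(u)+\zeta,u,\beta_1)} .
$$
Each linear factor of the denominator has modulus at least $a/4$. By (3.4), $|F-1|\le1/2$ a.e. on the diameter. Lemma 2.1 gives $|F-1|<1$ in a smaller half-disc, independent of $\zeta$, $\alpha$ and $\beta$.

By Rouché's theorem, $L^\beta(u)$ has there exactly one eigenvalue $\tilde\lambda_\alpha$ in each of the disjoint discs $|z-\lambda_\alpha(u)|<a/4$. Its imaginary part is within $3a/8$ of $-\pi g_\alpha(x)$. The boundary value of this imaginary part is one of the numbers $-\pi g_{\alpha'}(\omega)$, so necessarily $\alpha'=\alpha$. To finish, apply Lemma 2.1 to $|\operatorname{Im}\tilde\lambda_\alpha+\pi g_\alpha(x)|$ on arbitrarily small half-discs. ∎

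## 4. Asymptotics for general spectra

**Step 1. The mass labels stabilize.** Put $\eta=\gamma/(4\|B\|)$ and $\beta_n=(1+\eta)^n$ for large $n$. Call $\omega$ *good at $\beta_n$* if $\mathcal N\rho^{\beta_n}(\omega)\le\kappa\beta_n$. By Chebyshev's inequality the remaining points have measure at most $K\beta_n^{-2}$. Hence a.e. $\omega$ is good for all large $n$.

At such a point each $\lambda_j(\omega,\beta_n)$ has a mass label $i$. By (3.4),
$$
|\lambda_j(\omega,\beta_{n+1})-\beta_{n+1}B_i|\le\beta_n\gamma/4+2\|B\|\eta\beta_n<3\gamma\beta_{n+1}/4 .
$$
So the label at $\beta_{n+1}$ is again $i$. Renumber the roots, for each $\omega$, by their eventual labels.

**Step 2. Identification of the limit.** Taking imaginary parts in (2.4) and using (3.4), we get at good points
$$
\big|\pi\rho^{\beta_n}_{ii}(\omega)+\operatorname{Im}\lambda_i(\omega,\beta_0)\big|\le K(\mathcal N\rho^{\beta_n}(\omega))^2/\beta_n .
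$$
The right sides have summable $L^1$ norms, so they tend to zero a.e. Dominated convergence and (2.6) give
$$
p_i(\omega)=-\pi^{-1}\operatorname{Im}\lambda_i(\omega,\beta_0). \tag{4.1}
$$
Under Assumption 3 this implies $\sum p_i^2=\operatorname{tr}\rho_k^2$ a.e. Therefore
$$
\int\operatorname{tr}\big(\rho_k-\operatorname{diag}(p_i)\big)^2d\omega=2\sum_i\int p_i\,(p_i-(\rho_k)_{ii})\,d\omega ,
$$
and the right side tends to zero as $t\to\infty$ and then $k\to\infty$. We have proved the following.

**Theorem 4.1 (Adiabatic invariants).** *Under Assumptions 1 and 2, let $(p_i)$ be any adiabatic limit. For a.e. $\omega$ the numbers $-\pi p_i(\omega)$ are, in some order, the imaginary parts of the eigenvalues of*
$$
\beta_0B+\int\frac{\rho_0(\omega')\,d\omega'}{\omega+i0-\omega'} .
$$
*Under Assumption 3, $(p_i(\omega))$ is a permutation of $(g_\alpha(\omega))$, and*
$$
\lim_{k\to\infty}\lim_{t\to\infty}\int\operatorname{tr}\big(\rho_k(\omega,t)-\operatorname{diag}(p_i(\omega))\big)^2d\omega=0 .
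$$

**Step 3. Counting branch points.** Let Assumption 3 hold. Let $J$ be an open interval on which the $g_\alpha$ are continuous and distinct, numbered so that $g_1>\dots>g_N$. For a.e. $x\in J$ define the permutation $\sigma_x$ by $p_{\sigma_x(\alpha)}(x)=g_\alpha(x)$. Let $\operatorname{inv}\sigma_x$ be its number of inversions.

The functions $\lambda_\alpha$ of Lemma 3.3 patch together near $J$, where they satisfy $\operatorname{Im}\lambda_1<\dots<\operatorname{Im}\lambda_N$. By Step 1 and (4.1), a.e. $x\in J$ has the following property. For all large $n$, $x$ is good at $\beta_n$ and $\lambda_\alpha(x+i0,\beta_n)$ has mass label $\sigma_x(\alpha)$.

Fix two such points $x_1<x_2$ and a large $n$. Consider the rectangle $[x_1,x_2]\times[y_0,y_1]$, with $y_0>0$ small and $y_1$ large.

- On the top and the vertical sides, mass labels are defined, and $\arg(\ell_i-\ell_j)\in(-\pi/2,\pi/2)$ for $i<j$.
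- On the bottom side, $\arg(\lambda_\alpha-\lambda_{\alpha'})\in(-\pi,0)$ for $\alpha<\alpha'$.

At a bottom corner $x+iy_0$, each inversion shifts one argument by $-\pi$. Thus
$$
\sum_{\alpha<\alpha'}\arg(\lambda_\alpha-\lambda_{\alpha'})=\sum_{i<j}\arg(\ell_i-\ell_j)-\pi\operatorname{inv}\sigma_x .
$$
By the argument principle, $\Delta(\cdot,\beta_n)$ has exactly $\operatorname{inv}\sigma_{x_1}-\operatorname{inv}\sigma_{x_2}$ zeros in the rectangle. This number is therefore nonnegative. If it is zero, the roots are single-valued in the rectangle, and $\sigma_{x_1}=\sigma_{x_2}$. This proves the next theorem.

**Theorem 4.2 (Spectral splits).** *Under Assumptions 1–3, let $(p_i)$ be any adiabatic limit and let $J$ be as in Step 3. Outside a null set, $x\mapsto\sigma_x$ is a step function on $J$. Its number of inversions strictly decreases at each jump. In particular, $J$ contains at most $N(N-1)/2$ splits.*

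*For $N=2$ there is $\omega_J\in[-\infty,\infty]$ such that*
$$
p(\omega)=|g(\omega)|\operatorname{sign}(\omega-\omega_J),\qquad \omega\in J .
$$

**Comment 4.1.** The set where $p=-g$ thus adjoins the left end of $J$ if $g>0$ there, and the right end if $g<0$. This is the rule, observed in [4], that swaps are attached to crossings of one definite slope.

## 5. Asymptotics for a single crossing

Let Assumption 4 hold. Write
$$
\rho^\beta=\tfrac12P^\beta\cdot\sigma,\qquad \mathbf L=\beta e_3+\mathcal CP^\beta,\qquad q=\mathbf L\cdot\mathbf L .
$$
The eigenvalues of $L^\beta$ are $\pm\frac12\sqrt q$, so $|\operatorname{Im}\sqrt q\,|=\pi|g|$ a.e. on $\mathbb R$.

The function $q$ is holomorphic on the Riemann sphere outside $\overline{J_-\cup J_+}$, and nonnegative at the real points of this domain. It is continuous in $\beta$, locally uniformly in $u$. With $d=G_\infty\cos2\theta$,
$$
q=\beta^2+2\beta d\,u^{-1}+q_2(\beta)u^{-2}+O(u^{-3}),\qquad q_2(0)=G_\infty^2. \tag{5.1}
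$$
Hence $\beta^{-2}q(v/\beta,\beta)\to1+2d/v+G_\infty^2/v^2$ as $\beta\to0$. Since $|d|<G_\infty$, the function $q$ has a zero in $\mathbb C_+$ that tends to $\infty$ as $\beta\to0$.

**Step 1. For $\beta>0$, $q$ has at most two zeros in $\mathbb C_+$.** Near $J_\pm$, Lemma 3.3 gives a branch of $\sqrt q$ with negative imaginary part. Let $\xi(\omega)\in(-\pi,0)$ be its boundary argument. Put
$$
h(u)=\frac1{u-a_1}\exp\Big(-\frac1\pi\int_{J_-\cup J_+}\frac{\xi(\omega)\,d\omega}{u-\omega}\Big),\qquad F=\frac q{h^2}.
$$
The boundary argument of $h$ is $-\pi$ on $(-\infty,a_1)$, $\xi$ on $J_\pm$, and $0$ elsewhere. Hence $\operatorname{Im}(1/h)>0$ in $\mathbb C_+$, and $|1/h|\le K/y$ on bounded sets.

Near $J_\pm$, the bounded harmonic function $\arg\sqrt q-\arg h$ has zero boundary values a.e. By reflection, $F$ extends holomorphically to $\mathbb C\setminus\{a_1,\dots,a_4\}$, with $F(\bar u)=\overline{F(u)}$. On bounded sets,
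$$
|F|\le K|y|^{-2}\log^2(2+1/|y|). \tag{5.2}
$$
For real $x$ at a small distance $s$ from $a_j$, apply the maximum principle to $((u-x)^2-s^2/4)^3F$ in $|u-x|\le s/2$. Together with (5.2), this gives $F=O(|u-a_j|^{-3})$. So the singularities are at most poles, and by (5.2) their order is at most two.

The function $1/h$ increases on each real interval outside $\overline{J_-\cup J_+}$. It is negative to the left of $a_1$, and hence bounded as $x\uparrow a_1$. It is positive to the right of $a_4$, and hence bounded as $x\downarrow a_4$. The same holds at $a_2$ if $a_2<a_3$. Since $q$ has only logarithmic growth at these points, $a_3$ is the only possible pole.

As $F\sim\beta^2u^2$ at infinity, $(u-a_3)^2F$ is a real polynomial of degree four. This proves the claim.

**Step 2. Representation of $q$.** Suppose that the zeros of $q$ in $\mathbb C_+$, with multiplicity, are $z_1,\dots,z_n$, where $n\in\{1,2\}$. Put $R=\prod(u-z_j)(u-\bar z_j)$.

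Then $S=\sqrt{q/R}$ belongs to $H^2(\mathbb C_+)$. Its boundary values are real outside $J_-\cup J_+$. On each $J_\pm$ its imaginary part is $\pm\pi|g|/\sqrt R$, with constant sign by Lemma 3.3. Therefore
$$
q=RS^2,\qquad S=\mathcal C\big(\tilde g/\sqrt R\,\big),\qquad \tilde g\in\{\pm g,\pm|g|\}. \tag{5.3}
$$
If $n=2$, then $S=O(u^{-2})$ at infinity. This forces
$$
\tilde g=\pm g,\qquad \int g/\sqrt R\;d\omega=0. \tag{5.4}
$$

**Step 3. The sum rules.** For $z\in\mathbb C_+$ let $S_z=\mathcal C(g/|\omega-z|)$. Fix $\omega_0\in[a_2,a_3]$. Since $(\omega-\omega_0)g\ge0$, the functions $(u-\omega_0)S_z$ and $(u-\omega_0)\mathcal Cg$ have negative imaginary part in $\mathbb C_+$. In particular, they have no zeros there.

Say that $\beta>0$ is of *precession type* if
$$q=(u-z)(u-\bar z)S_z^2$$
for some $z=z(\beta)\in\mathbb C_+$. Then $z$ is the only zero of $q$ in $\mathbb C_+$. Let $(0,\beta_*)$ be the maximal, possibly empty, initial interval of such values.

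On this interval $z(\beta)$ is continuous, and it tends to $\infty$ as $\beta\to0$. Comparison with (5.1) gives
$$
\beta=\int\frac{g\,d\omega}{|\omega-z|},\qquad G_\infty\cos2\theta=\int\frac{g\,(\omega-\operatorname{Re}z)}{|\omega-z|}\,d\omega \tag{5.5}
$$
up to a common sign. This sign is $+$ for small $\beta$ because $G_\infty>0$, and hence everywhere by continuity.

If $z\to\infty$ in (5.5), then $\beta\to0$. If $z$ tends to a real point $x$, the second equation gives $G(x)=G_\infty\sin^2\theta$. This equation has a unique solution $\omega_s$, and $\omega_s\in J_+$. The first equation then gives $\beta\to\infty$.

It follows that $\beta_*$ is itself of precession type if $0<\beta_*<\infty$. It also follows that $z(\beta)\to\omega_s$ as $\beta\to\infty$ if $\beta_*=\infty$.

**Step 4. A conserved period.** Suppose that $\beta_*<\infty$. Choose a long thin rectangle $Q=[-A,A]\times[-\eta,\eta]$ around $[a_1,a_4]$ with the following property. On the Riemann sphere outside the interior of $Q$, the only zeros of $q(\cdot,\beta_*)$ are $z(\beta_*)\notin Q$ and its conjugate, or the double zero at $\infty$ if $\beta_*=0$.

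For $\beta>\beta_*$ close to $\beta_*$, the only zeros in that region are then a pair $z_1,\bar z_1$. Put
$$r(u)=|z_1|^{-1}\sqrt{(u-z_1)(u-\bar z_1)}.$$
This function is holomorphic near $Q$ and positive on $[-A,A]$. As $\beta\downarrow\beta_*$ it converges uniformly to a function $r_*$ with the same properties. If $\beta_*=0$, then $r_*=1$.

On $\partial Q$ continue the branch $\sqrt q=r_*\,\mathcal C(g/r_*)$ in $\beta$. The period $\frac1{2\pi i}\oint_{\partial Q}\sqrt q\,du$ equals $-\pi^{-1}\operatorname{Im}\int\sqrt q\,du$, taken along the upper half of $\partial Q$ from $-A$ to $A$. By Lemma 3.1 with $y_0,y_1\to0$, it does not depend on $\beta$. Evaluating it at $\beta_*$ gives
$$
\frac1{2\pi i}\oint_{\partial Q}\sqrt q\,du=G_\infty. \tag{5.6}
$$
If $z_1$ is the only zero in $\mathbb C_+$, then (5.3) and (5.6) give $\int\tilde g=G_\infty$. Hence $\tilde g=g$, and $\beta$ is of precession type.

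**Step 5. No second zero appears.** Suppose that there is a second zero $z_2=x+iy\in Q\cap\mathbb C_+$ along a sequence $\beta\downarrow\beta_*$. By Hurwitz's theorem $y\to0$. We may assume that $x\to x_*\in(-A,A)$. By Lemma 3.3, $x_*\notin J_-\cup J_+$.

Put
$$
d\nu=\frac{g\,d\omega}{r(\omega)|\omega-z_2|},\qquad k(\omega)=\frac1{2\pi i}\oint_{\partial Q}\frac{r(u)\sqrt{(u-x)^2+y^2}}{u-\omega}\,du ,
$$
where the square root equals $u-x+y^2/(2(u-x))+O(y^4)$ on $\partial Q$. Formulas (5.3), (5.4) and (5.6) give
$$
\int d\nu=0,\qquad \int k\,d\nu=\pm G_\infty. \tag{5.7}
$$
By residues, uniformly on $[a_1,a_4]$,
$$
k(\omega)=r(\omega)(\omega-x)+\frac{y^2}2\,\frac{r(\omega)-r(x)}{\omega-x}+O(y^4).
$$
Thus $\int k\,d\nu\to\int g\operatorname{sign}(\omega-x_*)\,d\omega$.

If $x_*\in[a_2,a_3]$, this limit is $\int|g|>G_\infty$, contrary to (5.7). So either $x_*\le a_1$ and the upper sign holds in (5.7), or $x_*\ge a_4$ and the lower sign holds. In both cases the function $E=y^{-2}(k\mp r|\omega-z_2|)$ satisfies
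$$
\int\big(E(\omega)-E(\omega_0)\big)\,d\nu=0. \tag{5.8}
$$
Explicitly,
$$
E(\omega)=\mp\frac{r(\omega)}{|\omega-z_2|\pm(\omega-x)}+\frac{r(\omega)-r(x)}{2(\omega-x)}+O(y^2).
$$

In a sufficiently small fixed neighborhood of $x_*$, the first term dominates both the other terms and $E(\omega_0)$. Its sign agrees with that of $g$ wherever $g\ne0$. This neighborhood therefore contributes a nonnegative amount to (5.8).

On the rest of $[a_1,a_4]$, $E$ converges uniformly to $-r_*(x_*)/(2(\omega-x_*))$, which is strictly increasing. Since $g$ has the sign of $\omega-\omega_0$, this part of the integral has a strictly positive limit. This contradicts (5.8).

Hence all $\beta$ slightly larger than $\beta_*$ are of precession type, which contradicts maximality. Therefore $\beta_*=\infty$.

**Step 6. Reconstruction of the solution.** Fix $\beta>0$. At a.e. boundary point write $\mathbf L=X+iY$ and $\sqrt q=s+ic$, with $X,Y,s,c$ real. Then
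$$
s^2-c^2=|X|^2-|Y|^2,\qquad sc=X\cdot Y,\qquad |Y|=\pi|P^\beta|\le\pi|g|=|c| .
$$
Consequently $|s|\ge|X|$ and $|X\cdot Y|\ge|X||Y|$. So $X$ and $Y$ are parallel. It follows that $\mathbf L/S_z$ has real boundary values of length $|\omega-z|$.

By Step 3, $1/S_z$ belongs to the Smirnov class. A function of this class with bounded boundary values is bounded [12]. Hence $\mathbf L/((u+i)S_z)$ is bounded in $\mathbb C_+$. By reflection and Liouville's theorem, $\mathbf L/S_z$ is a real polynomial of degree one.

Its leading coefficient is $e_3$ by (5.5), and its square is $(u-z)(u-\bar z)$. Taking imaginary parts of $\mathbf L$ on the real line, we find
$$
P^\beta(\omega)=g(\omega)\,\frac{(\omega-\operatorname{Re}z)\,e_3+(\operatorname{Im}z)\,e}{|\omega-z|},\qquad e\perp e_3,\quad |e|=1. \tag{5.9}
$$
Since $|P^\beta|=|g|$, weak convergence to $P^\beta$ is strong.

As $\beta\to\infty$ we have $z\to\omega_s$, so (2.6) gives $p=g\operatorname{sign}(\omega-\omega_s)$. The sequence $(\varepsilon_k,\delta_k)$ was arbitrary. We arrive at the following result.

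**Theorem 5.1 (The Raffelt–Smirnov solution).** *Let Assumptions 1–4 hold, and let $\varepsilon,\delta\to0$.*

1. *Fix $\beta>0$. At the time when $\mu=1/\beta$, the $L^2$ distance from the solution of (1.2) to the set of states (5.9), with $z$ satisfying (5.5), tends to zero.*
2. *With $\omega_s$ defined by $G(\omega_s)=G_\infty\sin^2\theta$,*
$$
\lim_{\varepsilon,\delta\to0}\ \lim_{t\to\infty}\big\|P(\cdot,t)-g\operatorname{sign}(\omega-\omega_s)\,e_3\big\|_{L^2}=0 .
$$

**Comment 5.1.** Formulas (5.9) and (5.5) are the pure precession states and the sum rules of [19, 20]. If $J_-$ is empty, part 2 follows directly from Theorems 4.1 and 4.2 and the conservation of $\int P_3$.

## 6. Asymptotics for the coupling $\mu=1/(\varepsilon t)$

Let $N=2$ and $b(\tau)=\tau$. Let Assumption 3 hold with $G_\infty>0$ and $|\cos2\theta|<1$. No continuity or sign condition is imposed on $g$.

Now (2.2) is the compatibility condition of
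$$
\partial_u\psi=-i\varepsilon^{-1}L\psi,\qquad \partial_t\psi=-iM\psi. \tag{6.1}
$$
This is a continuum version of the isomonodromic system of [13]. For the BCS model with this coupling, started in its ground state, a final distribution of Fermi type was found in [16, 22]. We treat spectra with arbitrary changes of sign.

Fix $\varepsilon$. By (2.1), solutions of (6.1) extend continuously to real $u$. Since $\partial_t|\psi|^2=2\operatorname{Im}u\;\psi^\dagger B\psi$, the norm $|\psi(x,t)|$ is independent of $t$ for real $x$. We evaluate it at a large time and at the initial time.

At a large time $T$, put $\phi=e^{-iuT/2}\psi(u,T)$ and $C=\mathcal C\rho(\cdot,T)$. Choose the solution with $\phi(i)=(0,1)^{\mathsf T}$. Then
$$
\partial_u\phi=-iT\operatorname{diag}(1,0)\,\phi-i\varepsilon^{-1}C\phi .
$$
On the segment from $i$ to a real point $x$, the imaginary part of $u$ strictly decreases. By (2.1) and Gronwall's inequality, $\phi$ is bounded there uniformly in $T$. Dominated convergence gives
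$$
\phi_1(u)=-i\varepsilon^{-1}\int_i^ue^{-iT(u-u')}(C\phi)_1(u')\,du'\longrightarrow0\qquad(T\to\infty).
$$
Also $C_{22}\to-\frac12\mathcal Cp^{\varepsilon,\delta}$. The equation for $\phi_2$ therefore yields
$$
\frac{|\psi(x,T)|^2}{|\psi(0,T)|^2}\longrightarrow\exp\Big(\frac\pi\varepsilon\int_0^xp^{\varepsilon,\delta}\Big). \tag{6.2}
$$

At $t_0=\delta/\varepsilon$ the same ratio equals $|\Phi_\delta(x)c|^2$. Here $c$ is a unit vector depending on $T$ and $\delta$, and $\Phi_\delta$ is the fundamental matrix of the first equation in (6.1) with $\Phi_\delta(0)=I$. As $\delta\to0$,
$$
\Phi_\delta(x)\to\exp\Big(-\frac{i}{2\varepsilon}\,(n\cdot\sigma)\int_0^x\mathcal Cg\,du\Big).
$$
Pass to convergent subsequences of $c$, first as $T\to\infty$ and then as $\delta\to0$. Every weak limit point $p^\varepsilon$ of $p^{\varepsilon,\delta}$ then satisfies
$$
\exp\Big(\frac\pi\varepsilon\int_0^xp^\varepsilon\Big)=c_+e^{\pi G(x)/\varepsilon}+c_-e^{-\pi G(x)/\varepsilon},\qquad c_\pm\ge0 .
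$$
Differentiation gives $p^\varepsilon=g\tanh(\pi(G-s_\varepsilon)/\varepsilon)$ for some $s_\varepsilon\in[-\infty,\infty]$. Conservation of $\int P_3$ gives
$$
\int_0^{G_\infty}\tanh\frac{\pi(s-s_\varepsilon)}\varepsilon\,ds=G_\infty\cos2\theta. \tag{6.3}
$$
The left side is strictly decreasing in $s_\varepsilon$. So (6.3) has a unique solution, which is finite and tends to $G_\infty\sin^2\theta$ as $\varepsilon\to0$. Since $g=0$ a.e. on each level set of $G$, we obtain the last theorem.

**Theorem 6.1 (Exact final spectrum).** *Under the assumptions of this section, for every $\varepsilon>0$,*
$$
p^{\varepsilon,\delta}\rightharpoonup g(\omega)\tanh\frac{\pi(G(\omega)-s_\varepsilon)}{\varepsilon}\qquad(\delta\to0),
$$
*where $s_\varepsilon$ is determined by (6.3). As $\varepsilon\to0$, the right side converges in $L^2$ to*
$$
g(\omega)\operatorname{sign}\big(G(\omega)-G_\infty\sin^2\theta\big).
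$$

**Comment 6.1.** In this limit a split occurs in every interval of constant sign of $g$ on which $G$ crosses the level $G_\infty\sin^2\theta$. For $N=2$, the bound of Theorem 4.2 is thus attained simultaneously on arbitrarily many intervals.
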